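\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\crg}{\operatorname{cr}}

\title{Three Anchors and One Vertex of High Degree:\\
Exact Thresholds for Anchored and Almost Planar Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where two closely related crossing number problems become hard.
The first is the anchored crossing number of a pair of planar graphs. It was known to be NP-hard with six anchors, or with five if the graphs may share anchors [Hlin\v{e}n\'y, 2025]. We show that three shared anchors suffice, while with two anchors the problem is trivial.
The second is the crossing number of an almost planar graph $G+uv$. It was known to be polynomial if the planar graph $G$ has no vertex of degree greater than~$3$ [Riskin, 1996; Cabello and Mohar, 2011], and NP-hard if $G$ has three such vertices [Hlin\v{e}n\'y, 2025]. We close this gap. With \emph{one} vertex of degree greater than $3$, of whatever degree, the crossing number is computable in polynomial time, and with \emph{two} it is NP-hard.
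The algorithm rests on an exact formula which expresses the crossing number by shortest paths in a modified dual graph.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crg(G)$ is the least number of edge crossings in a drawing of the graph $G$ in the plane. Computing it is NP-hard~\cite{GJ}, also for cubic graphs~\cite{H06}. Cabello and Mohar~\cite{CM13} proved that it is hard even for \emph{almost planar} (or near-planar) graphs, that is, graphs $G+uv$ obtained from a planar graph $G$ by adding one edge.

Vertex degrees play a decisive role here. If $G$ has maximum degree $3$, then by Riskin~\cite{R} and Cabello and Mohar~\cite{CM11} it is optimal to insert $uv$ into a suitable planar drawing of $G$, and this can be done in linear time~\cite{GMW}. For larger degrees, letting the edges of $G$ cross each other may be better~\cite{M06,HS06}.

\subparagraph*{The number of anchors.}
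The known hardness proofs go through the \emph{anchored crossing number}, in which the graph is drawn in a disk and some of its vertices, the \emph{anchors}, have prescribed positions on the boundary. This problem is NP-hard already for a disjoint union of two anchored planar graphs~\cite{CM13}. Hlin\v{e}n\'y and Salazar~\cite{HS15} bounded the number of anchors by a constant, and the best result so far is the following.

\begin{theorem}[Hlin\v{e}n\'y~\cite{H25}]\label{thm:old}
The anchored crossing number is NP-hard for unions of two vertex-disjoint anchored planar graphs with three anchors each. The crossing number of $G+uv$ is NP-hard for planar graphs $G$ with at most three vertices of degree greater than~$3$.
\end{theorem}

It is observed in~\cite{H25} that five anchors in total are enough if the two graphs may share anchors, and it is suggested there that four or even three should do. We confirm this.

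\begin{theorem}\label{thm:anch}
It is NP-hard to compute the anchored crossing number of a graph $H=H_1\cup H_2$ with three anchors in total, where $H_1$ and $H_2$ are connected anchored planar graphs having only the anchors in common.
\end{theorem}

This is best possible: with at most two anchors, $H_1$ and $H_2$ can be drawn side by side without crossings.

\subparagraph*{The number of vertices of high degree.}
Theorem~\ref{thm:old} leaves open the almost planar graphs with one or two vertices of degree greater than~$3$. In the concluding section of the arXiv version of~\cite{H25}, both cases are conjectured to be polynomial. We prove that the conjecture holds for one vertex and, unless $\mathrm{P}=\mathrm{NP}$, fails for two.

\begin{theorem}\label{thm:main}
Consider the problem of computing $\crg(G+uv)$ for a planar graph $G$ and $u,v\in V(G)$.
\begin{itemize}
\item[a)] If at most one vertex of $G$ has degree greater than $3$, the problem is solvable in polynomial time.
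\item[b)] If at most two vertices of $G$ have degree greater than $3$, the problem is NP-hard.
\end{itemize}
\end{theorem}

Part (a) takes most of the work. Edge insertion does not solve this case; as remarked in~\cite{H25}, a single vertex of high degree can make its error arbitrarily large. We identify a local move, the \emph{twist}, which saves one crossing over insertion. We then show that, after a decomposition along small cuts, nothing else can be saved (Theorem~\ref{thm:formula}).

Section~\ref{sec:hard} proves Theorems~\ref{thm:anch} and~\ref{thm:main}(b), and Section~\ref{sec:alg} proves Theorem~\ref{thm:main}(a). The two sections are independent.

\section{Basic Definitions and Tools}

\subparagraph*{Drawings.}
Graphs may have parallel edges; subdividing them does not affect the crossing number. In a drawing, edges are simple curves which avoid the vertices other than their ends, and they meet in finitely many transversal crossings, two edges at a time. We draw in the plane or on the sphere as convenient.

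In a graph with positive integer edge \emph{weights}, a crossing costs the product of the weights of its two edges. As usual, an edge of weight $t$ can be replaced by $t$ parallel edges without changing the minimum cost, since all copies can be routed along the cheapest one. All our weights are polynomially bounded, and the edge $uv$ always has weight~$1$.

\subparagraph*{Anchored drawings.}
An \emph{anchored graph} has a cyclically ordered set of vertices called anchors. An \emph{anchored drawing} lies in a closed disk and meets its boundary exactly in the anchors, in the given order. The \emph{anchored crossing number} is the minimum cost of such a drawing, and the graph is \emph{anchored planar} if this minimum is~$0$.

\subparagraph*{Two tools.}
We write $F/B$ for the graph obtained from $F$ by contracting a vertex set $B$ to a single vertex.

\begin{theorem}[Bokal, Chimani and Lea\~nos~\cite{BCL}]\label{thm:BCL}
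If a connected graph $F$ has a minimal edge cut of size at most $3$ with sides $B$ and $B'$, then $\crg(F)=\crg(F/B)+\crg(F/B')$.
\end{theorem}

The second tool is the standard replacement of vertices by walls~\cite{H06,PSS,C13,H25}.

\begin{lemma}\label{lem:wall}
Let $F$ be a graph, $\tau$ a positive integer, and $U$ a set of vertices of degree greater than $3$, each with a prescribed cyclic order of its edges. In time polynomial in $\tau$ and the size of $F$, one can replace the vertices of $U$ by gadgets of maximum degree $3$ so that the resulting graph $F'$ satisfies the following. A drawing of $F$ respecting the cyclic orders yields a drawing of $F'$ with the same crossings, and $\crg(F')\le\tau$ implies $\crg(F)\le\tau$.
\end{lemma}
\begin{proof}
Replace a vertex of degree $d$ by $2\tau+1$ concentric cycles of length $2d$, joined by radial edges in a brick pattern. Attach the $d$ edges, in the prescribed order, to the $d$ vertices of degree $2$ on the outermost cycle. The first claim is clear. In a drawing of $F'$ with at most $\tau$ crossings, every gadget has an uncrossed concentric cycle. Extend the $d$ edges to this cycle along disjoint paths of the gadget, contract the cycle, and delete the rest of the gadget. This gives a drawing of $F$ with at most $\tau$ crossings.
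\end{proof}

\section{The Hardness Reduction}\label{sec:hard}

\subparagraph*{Informal outline.}
We reduce directly from \textsc{Max Cut}. The \emph{red} graph $H_1$ and the \emph{blue} graph $H_2$ are grids whose rows join two of the anchors and whose columns start at the third. The rows are too heavy to cross each other. The columns get lighter from row to row, which forces the red and blue rows to interleave in a prescribed way, up to some ties. Forcing an order by graded weights is an idea from~\cite{HS15,H25}. The positions of the blue columns among the red ones then encode a cut, and the ties collect a reward for every cut edge.

\subparagraph*{The graph $H$ in detail.}
The anchors are $x,\ell,r$. A \emph{comb} with $s$ rows and $t$ columns consists of the anchors and of vertices $w_{g,i}$ for $1\le g\le s$ and $1\le i\le t$. Its \emph{row} $g$ is the path $\ell\,w_{g,1}\dots w_{g,t}\,r$, and its \emph{column} $i$ is the path $x\,w_{1,i}\dots w_{s,i}$. A comb is anchored planar. A \emph{thread} is an initial segment of a column, from $x$ to some row. We shall specify a multiset of threads, and the \emph{load} of a row is the number of threads ending on it.

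Let $M$ be a simple graph on $\{1,\dots,n\}$, $n\geq2$, and let $1\le c\le|E(M)|$. It is NP-hard to decide whether $M$ has a cut with at least $c$ edges~\cite{GJS}. We create $N=n+2|E(M)|$ \emph{tests}, numbered $g=1,\dots,N$. Each has a \emph{scope} $I_g\subseteq V(M)$ and a function $\beta_g$ on $\{1,\dots,2n\}$.
\begin{itemize}
\item Every vertex $i$ has a \emph{vertex test} with scope $\{i\}$. Here $\beta_g(p)=-2N$ for $p\in\{2i-1,2i\}$, and $\beta_g(p)=0$ otherwise.
\item Every ordered pair $(i,j)$ of adjacent vertices has an \emph{arc test} with scope $\{i,j\}$. Here $\beta_g(p)=-1$ for $p\in\{2i,2j-1\}$, and $\beta_g(p)=1$ otherwise.
\end{itemize}
Put $L=2N^2$ and $C_g=2(L-g)$.

The red graph $H_1$ is a comb with $2N+1$ rows and $2n-1$ columns. For $g\le N$, its rows $2g-1$ and $2g$ have loads $C_g$ and $C_g-1$, and all these threads are in the first column.
The blue graph $H_2$ is a comb with $N+1$ rows and $n$ columns. For $g\le N$, its row $g$ has load $C_g$, and these threads are divided equally among the columns in $I_g$.
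In both combs, one thread of every column ends on the last row.

Thus the loads strictly decrease within each comb. The only equal loads are those of red row $2g-1$ and blue row $g$, for $g\le N$, and the last blue row has the smallest load. Define
\[
A=\sum_{\rho\text{ red row}}\ \sum_{\rho'\text{ blue row}}\min\{\operatorname{load}(\rho),\operatorname{load}(\rho')\},
\qquad S=2NA+1,\qquad R=4SA .
\]
The weight of a column edge is $S$ times the number of threads containing it. For $g\le N$, the $p$-th edge of red row $2g-1$ has weight $R+\beta_g(p)$, and the $p$-th edge of red row $2g$ has weight $R-\beta_g(p)$. All other row edges have weight $R$. Finally, let
\[
\theta=2c(L-N)+2N\!\!\sum_{g\text{ vertex test}}\!\!C_g,\qquad \tau=RSA-S\theta .
\]

In a \emph{normal drawing} of $H=H_1\cup H_2$, the rows run horizontally in order of non-increasing load, starting next to $x$. The columns run vertically, and each comb is drawn as a planar grid. Such a drawing has two kinds of parameters. Blue column $i$ crosses every red row in its $p_i$-th edge, where $p_1\le\dots\le p_n$. We set $t_g=1$ if red row $2g-1$ precedes blue row $g$, and $t_g=0$ otherwise. All such choices of $p$ and $t$ can be realized.

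A blue thread ending on row $g\le N$ crosses the red rows $1,\dots,2g-2$, whose perturbations $\pm\beta$ cancel in pairs. It also crosses red row $2g-1$ if $t_g=1$. On a thread ending on the last blue row, all perturbations cancel. The cost of the drawing is therefore
\begin{equation}\label{eq:cost}
RSA-S\cdot\operatorname{gain}(p,t),\qquad\text{where}\quad
\operatorname{gain}(p,t)=-\sum_{g=1}^N t_g\,\frac{C_g}{|I_g|}\sum_{i\in I_g}\beta_g(p_i).
\end{equation}

\begin{lemma}\label{lem:comb}
If $M$ has a cut with at least $c$ edges, then $H$ has a normal drawing of cost at most $\tau$. Conversely, if $H$ has an anchored drawing of cost at most $\tau$, then $M$ has such a cut. The converse also holds if $\ell$ and $r$ are interchanged in $H_1$.
\end{lemma}
\begin{proof}
Given the cut, choose $p_i=2i$ on one side and $p_i=2i-1$ on the other. Put $t_g=1$ for the vertex tests and for the arc tests $(i,j)$ with $p_i=2i$ and $p_j=2j-1$, and $t_g=0$ otherwise. Every cut edge gives one such arc test, which gains $C_g\ge2(L-N)$. So the gain is at least $\theta$.

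For the converse, take an anchored drawing of cost at most $\tau\le RSA$. Nothing below depends on which way round $H_1$ is attached.

\emph{(1) The rows.} No two row edges cross, since $(R-2N)^2>R^2/4=RSA$. So the rows are simple curves, disjoint except for their ends, and they are linearly ordered starting from~$x$.

\emph{(2) The threads.} Let $U$ be the number of crossings between threads and rows, counted with multiplicity. A thread meets every row which precedes the row where it ends. Applied to all pairs of a red and a blue row, this gives $U\ge A$. The cost is at least $(R-2N)SU$ and $R>2N(A+1)$, so $U=A$.

Equality has three consequences. In every pair of rows of different colours, the later one has the smaller or equal load. A thread crosses each earlier row of the other colour exactly once. A thread crosses no other row. In particular, it does not meet the higher-numbered rows of its own colour, so these come later. Hence all rows are ordered by non-increasing load.

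\emph{(3) The columns.} No two column edges cross, since $(R-2N)SA+S^2>RSA$. So the columns are simple curves, disjoint except for $x$. Each of them meets each red row exactly once. They therefore meet every red row in the order in which they leave $x$. Hence blue column $i$ crosses all red rows in edges with the same number $p_i$, and the cost is given by~\eqref{eq:cost}. Thus $\operatorname{gain}(p,t)\ge\theta$.

\emph{(4) The cut.} A vertex test gains at most $2NC_g$. An arc test gains at most $C_g<2L$, so all arc tests together gain less than $2NL$. If $p_i\notin\{2i-1,2i\}$ for some $i$, then the test of $i$ gains nothing. This is a loss of at least $4N(L-N)\ge2NL$, which is impossible. So $p_i\in\{2i-1,2i\}$ for all $i$, and the parities of the $p_i$ define a cut. An arc test $(i,j)$ now has positive gain only if $p_i$ is even and $p_j$ is odd. If the cut had fewer than $c$ edges, the arc tests would gain at most $2L(c-1)<2c(L-N)$, a contradiction.
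\end{proof}

All weights are polynomial in the size of $M$, so Lemma~\ref{lem:comb} proves Theorem~\ref{thm:anch}.

\subparagraph*{From three anchors to two vertices of high degree.}
Following~\cite{CM13}, we simulate the disk by a heavy cycle, and we use the edge $uv$ to bring both graphs to the same side of it. To avoid high degrees at $\ell$ and $r$, we attach the red rows to a second heavy cycle, which the blue rows have to cross in any case.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\omega$ be the total weight of $H$, and put
\begin{gather*}
K=(N+4)\omega,\qquad \mu=(N+1)KR,\qquad W=2\mu+K^2(\tau+1),\\
\tau'=2\mu W+K^2(\tau+1)-1 .
\end{gather*}
Note that $\tau'<(2\mu+1)W\le W^2$. We build a weighted graph $G_0$ from $H$ as follows.
\begin{itemize}
\item Multiply all weights by $K$. Then add $1$ to the weight of every edge of a blue row other than its two end edges.
\item Add a vertex $y$ and a cycle $Z=x\,\ell\,y\,r$ with edges of weight $\tau'+1$.
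\item Detach the red rows from $\ell$ and $r$, giving each row its own two ends. Add a path $P$ from $x$ to $y$ through the left ends in the order of the rows, and a path $P'$ through the right ends likewise. Their edges have weight $W$.
\item Attach a leaf $u$ to a red grid vertex $u_0$ and a leaf $v$ to a blue grid vertex $v_0$, by edges of weight $1$.
\end{itemize}
The red comb with $P\cup P'$ and the blue comb with $Z$ share only $x$ and $y$. Drawing them side by side gives a planar drawing of $G_0$, which we fix. We claim that $\crg(G_0+uv)\le\tau'$ if and only if $M$ has a cut with at least $c$ edges.

Given the cut, take the normal drawing from Lemma~\ref{lem:comb} and draw $Z$ along the boundary of the disk. Draw $P$ to the left and $P'$ to the right of all columns. They cross the end edges of the blue rows, at cost $2\mu W$. Draw the path $u_0uvv_0$ between $P$ and $P'$ so that it crosses every row and column at most once, and so that it leaves $u_0$ and $v_0$ in the same corners as in the planar drawing. This path and the added unit weights cost at most $(N+3)K\omega<K^2$. The total is at most $\tau'$. At every vertex other than $x,y$, this drawing has the same cyclic order of the edges of $G_0$ as the planar drawing.

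Conversely, take a drawing of cost at most $\tau'$. The cycle $Z$ is uncrossed, and $(G_0+uv)-V(Z)$ is connected, so everything lies in one disk bounded by $Z$. The cycle $P\cup P'$ does not cross itself, so $P$ and $P'$ cut this disk into three regions. Every blue row crosses both $P$ and $P'$, which costs at least $2\mu W$, and we cannot afford another $W$. Hence every blue row crosses each of $P,P'$ exactly once, in an end edge, and no other edge crosses them.

It follows that the two grids, being joined by $u_0uvv_0$, lie in the same region. This is the middle region, because the red rows are attached to inner vertices of both $P$ and $P'$. Discard everything outside this region. On each of $P$ and $P'$, contract a subarc containing the ends of all rows to a point. We obtain an anchored drawing of $H$, possibly with $\ell$ and $r$ interchanged in $H_1$. With the original weights, its cost is at most $(\tau'-2\mu W)/K^2<\tau+1$. Lemma~\ref{lem:comb} gives the cut, and the claim is proved.

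Finally, replace the weights by parallel edges. Apply Lemma~\ref{lem:wall} with the bound $\tau'$ to all vertices of degree greater than $3$ except $x$ and $y$, using the cyclic orders of the planar drawing. This turns $G_0$ into a planar graph $G$ in which only $x$ and $y$ have degree greater than $3$, and $\crg(G+uv)\le\tau'$ if and only if $M$ has the required cut.
\end{proof}

\section{The Algorithm for One Vertex of High Degree}\label{sec:alg}

\subparagraph*{Informal outline.}
After removing small edge cuts, we define a number $k$ by shortest paths in the dual of $G$ with added shortcuts, and we draw $G+uv$ with $k$ crossings. For the lower bound, we divide the faces into levels $0,\dots,k$. The borders between consecutive levels separate $u$ from $v$, much like the nested cycles of~\cite{R,CM11}.

Now consider any drawing. If a border is not crossed by $uv$, then a parity argument in the spirit of~\cite{T} yields an edge cut between $u$ and $v$ in which every edge is accounted for by a crossing. The difficulty is that one crossing may account for edges of up to three such cuts. A counting lemma shows that there are nevertheless at least as many crossings as cuts.

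\subsection{Reduced instances and the formula}

Call a pair $(F,e)$ \emph{admissible} if $F-e$ is planar and has at most one vertex of degree greater than~$3$. Call it \emph{reduced} if, moreover, $F$ is nonplanar, loopless, $2$-connected and $3$-edge-connected, and every $3$-edge cut of $F$ has a single vertex on one side.

\begin{lemma}\label{lem:red}
Given an admissible pair $(F,e)$, one can find in polynomial time reduced pairs whose crossing numbers sum to $\crg(F)$.
\end{lemma}
\begin{proof}
We repeatedly discard planar graphs, delete loops, pass to the block containing $e$, and suppress vertices of degree $2$. This preserves admissibility and the crossing number. Suppose that $F$ then has an edge cut of size at most $3$ with at least two vertices on each side. The cut is minimal, as $F$ is $2$-edge-connected, and we split $F$ by Theorem~\ref{thm:BCL}.

Let $B$ be a side of the cut. The new vertex of $F/B$ has degree at most $3$. If $F[B]-e$ is connected, then $F/B$ is planar or $(F/B,e)$ is admissible. Otherwise $e$ is a bridge of $F[B]$, and one component of $F[B]-e$ is incident with exactly one edge $e'$ of the cut. Then $F/B-e'$ is a minor of $F-e$, and $(F/B,e')$ is admissible.

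A split preserves the sum of $|V|-2$ over the current graphs, and each summand is positive. So there are only linearly many splits.
\end{proof}

From now on, $(F,uv)$ is reduced and $G=F-uv$ has a fixed planar drawing. Let $z$ be a vertex such that all other vertices of $G$ have degree at most $3$. We identify the edges of $G$ with those of its dual $G^*$, so that we may speak of edges \emph{between faces}. The graph $G$ is $2$-edge-connected, so $G^*$ has no loops. A $2$-edge cut of $G$ forms a $3$-edge cut of $F$ together with $uv$. Hence
\begin{equation}\label{eq:par}
\text{two parallel edges of $G^*$ join two faces at $u$ or two faces at $v$.}
\end{equation}

\subparagraph*{The degenerate case.}
Suppose that $z\in\{u,v\}$ or that $G-z$ is disconnected. In the latter case $G-z$ has two components, one containing $u$ and the other $v$. Let $d(w,w')$ be the least length of a dual path from a face at $w$ to a face at $w'$. We define
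\[k=d(u,z)+d(z,v).\]
In this case we put $G'=G$ and call all faces \emph{inner}. There are no links and no twists in the sense defined next.

\subparagraph*{The main case.}
Otherwise $G'=G-z$ is connected and contains $u$ and $v$, and $G$ is $2$-connected. We call the faces at $z$ \emph{outer} and the other faces \emph{inner}. The dual of $G'$ arises from $G^*$ by identifying all outer faces and deleting the edges at~$z$.

The bridges $f_1,\dots,f_m$ of $G'$ which separate $u$ from $v$, in this order from $u$, are the \emph{links}. Deleting them splits $G'$ into \emph{pieces} $B_0,\dots,B_m$. Write $s_0=u$, $t_m=v$ and $f_j=t_{j-1}s_j$, so that $s_j,t_j\in V(B_j)$. Let $G_j$ be the subgraph of $G$ induced by $V(B_j)\cup\{z\}$. The \emph{faces of $B_j$} are the faces of $G$ incident with a vertex of~$B_j$.

The two faces at a link $f_j$ are outer, and we call them \emph{link faces}. A closed curve through $z$, these two faces and a point of $f_j$ separates $B_0,\dots,B_{j-1}$ from $B_j,\dots,B_m$. Consequently,
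\begin{equation}\label{eq:share}
\text{a common face of $B_j$ and $B_{j'}$, $j<j'$, is a face at each of $f_{j+1},\dots,f_{j'}$.}
\end{equation}
In particular, an inner face belongs to just one piece.

A \emph{twist} is a dual path $\alpha\chi\beta$ with $\alpha,\beta$ outer and $\chi$ inner, whose two edges form a cut separating $u$ from $v$ in $G'$. A \emph{route} in $G_j$ is a sequence of faces in which each step follows either an edge of $G_j$ or a whole twist with edges in $G_j$. Its \emph{length} is the number of steps, so a twist counts only once. Let $k_j$ be the least length of a route in $G_j$ from a face at $s_j$ to a face at $t_j$, where for $m\ge1$ \emph{the route is required to visit an outer face}. We define
\[k=k_0+\dots+k_m .\]

\begin{theorem}\label{thm:formula}
For every reduced pair $(F,uv)$, we have $\crg(F)=k$.
\end{theorem}

The number $k$ can be computed by listing the twists and running breadth-first searches. So Lemma~\ref{lem:red} and Theorem~\ref{thm:formula} prove Theorem~\ref{thm:main}(a). It remains to prove the two inequalities.

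\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
$\crg(F)\le k$.
\end{lemma}
\begin{proof}
In the degenerate case with $z\in\{u,v\}$, insert $uv$ along a shortest dual path. If $G-z$ is disconnected, draw the two sides of the cut vertex $z$ separately, and insert an edge $uz$ in one and an edge $zv$ in the other. Glue the drawings at $z$ so that these edges are consecutive around $z$, and merge them into the edge $uv$.

In the main case, fix $j$ and take a route defining $k_j$ with as few twists as possible. It repeats no face. This is clear for $m=0$. For $m\ge1$, one of $s_j,t_j$ is an end of a link, and every face at this vertex is outer or one step from an outer face at it. So the requirement to visit an outer face costs at most one step, whereas cutting out a repetition would save at least two.

Moreover, the middle face $\chi$ of a twist on the route is neither visited by the route nor the middle of another twist on it. Otherwise a shortcut through $\chi$ would give a route which is no longer, still visits an outer face, and has fewer twists. Thus expanding the twists gives a dual path. We draw a new edge $\rho=s_jt_j$ (possibly a loop) along it, and keep only $G_j+\rho$. The number of crossings is $k_j$ plus the number of twists.

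\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,7.5}{
 \fill[gray!15] (\s-1,1)--(\s-0.3,2)--(\s+3.3,2)--(\s+4,1)--(\s+3.3,0)--(\s-0.3,0)--cycle;
 \fill (\s-1,1) circle(2pt) node[left]{$z$};
 \fill (\s+4,1) circle(2pt) node[right]{$z$};
 \node[above] at (\s,2){$\rho$}; \node[above] at (\s+1,2){$e$}; \node[above] at (\s+2,2){$e'$};}
\draw[thick] (1,2)--(1,0) (2,2)--(2,0);
\draw[thick,red] (0,2) to[out=-90,in=90] (3,0);
\draw[thick] (8.5,2) to[out=-90,in=90] (9.5,0);
\draw[thick] (9.5,2) to[out=-90,in=90] (8.5,0);
\draw[thick,red] (7.5,2)--(7.5,0);
\end{tikzpicture}
\caption{The strip of a twist, before and after reflecting the part of the drawing below it. Both tips of the strip are the vertex $z$.}\label{fig:twist}
\end{figure}

For each twist $\alpha\chi\beta$ on the route, with edges $e,e'$, take a closed curve which runs from $z$ through $\alpha$ to $\rho$, follows $\rho$ across $e$ and $e'$, and returns to $z$ through $\beta$. This curve separates $s_j$ from $t_j$. Since $\rho$ follows a dual path, these curves can be chosen disjoint except for~$z$. Thicken each of them to a thin strip pinched at~$z$.

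Starting from $z$, the boundary of the strip facing $s_j$ is met by $\rho,e,e'$ in this order, and the other boundary by $e,e',\rho$. Reflect the disk on the side of $t_j$, keeping $z$ fixed. The second order becomes $\rho,e',e$, so the three edges can be reconnected with one crossing instead of two (Figure~\ref{fig:twist}). The other strips are merely carried along. Doing this for all twists gives a drawing of $G_j+\rho$ with $k_j$ crossings, and for $m=0$ we are done.

For $m\ge1$, a segment of $\rho$ shares a face with $z$ in this drawing. This follows from the last reflection if there is a twist, and from the visit to an outer face if there is none. Cut the sphere from $z$ through this face and across $\rho$. We get a drawing of $G_j$ in a wedge with apex $z$, in which the two halves of $\rho$ end on different sides of the wedge. Arrange the wedges for $j=0,\dots,m$ around $z$, reflected as needed. Joining the halves in consecutive wedges produces the edges $f_1,\dots,f_m$ and $vu$ without further crossings.
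\end{proof}

\subsection{A counting lemma}

The core of the lower bound is purely combinatorial. A \emph{levelled graph} $\Gamma$ is a multigraph, possibly with loops, with the following additional structure.
\begin{itemize}
\item Every vertex has an integer \emph{level}, and the levels of adjacent vertices differ by at most one.
\item At most one vertex on each level is \emph{outer}, and the others are \emph{inner}.
\item Every edge is either \emph{even} or \emph{odd}.
\end{itemize}
Let $E_i$ be the set of edges between levels $i-1$ and $i$. An edge within one level is \emph{flat}. A path is \emph{monotone} if its levels strictly increase or strictly decrease.

A \emph{barrier} is a cycle with at most one outer vertex, or a path whose outer vertices are exactly its two ends, which has at least two edges and an odd number of odd edges. We assume that
\begin{itemize}
\item[(B)] every barrier consisting of two non-flat edges is a cycle through an outer vertex.
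\end{itemize}
In particular, a monotone path with two edges is not a barrier.

Let $X$ be a multiset of unordered pairs of edges of $\Gamma$, called \emph{crossings}. A \emph{side} of a crossing $\{e,f\}$ is any of the four choices of an end of $e$ and an end of $f$. A barrier is \emph{supplied for $i$} if each of its edges $g$ is assigned a crossing, its \emph{witness}, in one of two ways:
\begin{itemize}
\item \emph{directly}: the witness is $\{e,g\}$ for some $e\in E_i$; or
\item \emph{by a side}: $g\in E_i$, and a side of the witness consists of the two ends of $g$. Different edges must use different sides.
\end{itemize}

\begin{lemma}\label{lem:count}
Assume {\rm(B)}. If for every $i$ in a finite set $I$ some barrier $R_i$ is supplied for $i$, then $|X|\ge|I|$.
\end{lemma}
\begin{proof}
Suppose not. Let $J\subseteq I$ be a minimal set such that the set $Y$ of witnesses used by the barriers $R_j$, $j\in J$, has fewer than $|J|$ elements. Then $|Y|=|J|-1$. Say that a crossing \emph{covers} $j\in J$ if it is a witness in $R_j$. We have
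\begin{itemize}
\item[(H)] any $s\ge1$ crossings of $Y$ together cover at least $s+1$ indices,
\end{itemize}
since otherwise removing the covered indices from $J$ would contradict minimality.

In particular, every crossing of $Y$ covers at least two indices. Inspecting the levels of the four sides shows that only the following crossings $\{e,f\}$ can do so.
\begin{itemize}
\item[(T1)] $e\in E_a$ and $f$ is flat on level $a+1$ or $a-2$. The crossing can supply $f$ for $a$. For $a+1$ or $a-1$, respectively, it can supply two edges from one end of $e$ to the ends of $f$.
\item[(T2)] $e\in E_a$ and $f\in E_{a+1}$. For each of $a$ and $a+1$, it can supply two edges which form a monotone path.
\item[(T3)] $e\in E_{a-1}$ and $f\in E_{a+1}$. It can supply $f$ for $a-1$, and $e$ for $a+1$. For $a$, it can supply one edge from the upper end of $e$ to the lower end of $f$.
\item[(T4)] $e\in E_a$ and $f\in E_b$ with $b\ge a+3$. It can supply $f$ for $a$, and $e$ for $b$.
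\end{itemize}
Call a crossing of $Y$ a \emph{triple} if it covers three indices, and \emph{long} if it has type (T4) with $b=a+3$. Let there be $t$ triples and $q$ long crossings. Let $\deg(j)$ be the number of crossings covering $j$. Then
\begin{equation}\label{eq:deg}
\sum_{j\in J}\deg(j)=2(|J|-1)+t .
\end{equation}

\emph{(1) Every $j\in J$ has $\deg(j)\ge2$.}
Otherwise a single crossing supplies all of $R_j$, which has at least two edges. Type (T2) is excluded by (B), so the crossing has type (T1) and supplies $R_j$ by two sides. By (B), $R_j$ is a cycle, so $f$ is a loop. But no barrier contains a loop. Hence the crossing covers only $j$, contrary to (H).

\emph{(2) We have $\sum_{j\in J}\deg(j)\ge2|J|+2q$.}
Call a witness in $R_j$ \emph{upward} if it pairs an edge of $E_j$ with an edge having an end above level $j$. Call it \emph{downward} if it pairs an edge of $E_j$ with an edge having an end below level $j-1$. No witness is both.

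Let a long crossing cover $a$ and $a+3$. Then $R_a$ contains an edge $g\in E_{a+3}$. An edge $g'$ of $R_a$ adjacent to $g$ is not in $E_a$, so it is supplied directly. It is not flat, since its witness would then cover only $a$. It is not in $E_{a+3}$, since two crossings would then cover only $a$ and $a+3$. So $g$ and $g'$ form a monotone path, and by (B), $R_a$ has a third edge adjacent to this path. That edge has an end on level $a+1$ or higher. Thus $R_a$ has three distinct upward witnesses. Symmetrically, $R_{a+3}$ has three downward witnesses.

By (H), different long crossings have different $a$. So every long crossing raises the bound from (1) by one at each of its two indices, and these increments add up.

\emph{(3) If a triple $\xi$ covers $i-1,i,i+1$, then a long crossing covers $\{i-2,i+1\}$ or $\{i-1,i+2\}$.}
Suppose not. For $j\in\{i-1,i,i+1\}$, the edge which $\xi$ supplies to $R_j$ lies in $E_{2i-j}$. We claim that if an edge $g$ of $R_j$ shares an end with an edge of $E_{2i-j}$, then the witness of $g$ covers no index outside $\{i-1,i,i+1\}$.

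For $j=i$, this is immediate from (T1)--(T4). For $j=i-1$, the edge $g$ has an end on level $i$ or $i+1$, so it is supplied directly. The claim could then fail only for $g\in E_{i+2}$, and this would give a long crossing. The case $j=i+1$ is symmetric.

By (H), at most one crossing $\eta\ne\xi$ covers only indices in $\{i-1,i,i+1\}$. Each of the three barriers has an edge adjacent to the one supplied by $\xi$, so $\eta$ exists and is a triple as well. It also supplies to $R_j$ exactly one edge, which lies in $E_{2i-j}$. By the claim and the connectivity of $R_j$, these two edges are all of $R_j$. By (B), each of the three barriers is therefore a cycle of length two with one inner and one outer vertex.

The three edges supplied by $\xi$ form a monotone path $e\,h\,f$, and its vertices are alternately inner and outer. By symmetry, assume that the common end of $e$ and $h$ is inner. The barrier $R_i$ consists of $h$ and a parallel edge $h'$ of the opposite parity. So one of the monotone paths $e\,h$ and $e\,h'$ is a barrier, contrary to (B). This proves (3).

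\smallskip
By (3), the indices of every triple lie in $\{a,\dots,a+3\}$ for some long crossing covering $a$ and $a+3$. By (H), these four indices accommodate at most two triples besides that crossing. Hence $t\le2q$, and \eqref{eq:deg} contradicts (2).
\end{proof}

\subsection{The lower bound}

\subparagraph*{Levels.}
We assign to each face $\varphi$ of $G$ a level $\pi(\varphi)\in\{0,\dots,k\}$.

In the degenerate case, $\pi(\varphi)$ is the minimum of $k$ and the distance to $\varphi$ from the faces at $u$, measured in $G^*$ with all faces at $z$ identified.

In the main case, let $K_j=k_0+\dots+k_{j-1}$. If $j<m$ or $m=0$, a face $\varphi$ of $B_j$ gets
\[\pi(\varphi)=K_j+\min\{d_j(\varphi),k_j\},\]
where $d_j(\varphi)$ is the least length of any route in $G_j$ from a face at $s_j$ to $\varphi$. If $j=m\ge1$, we work from the other end: $\pi(\varphi)=k-\min\{d_m(\varphi),k_m\}$, where $d_m$ is measured from the faces at~$v$. The two faces at $f_j$ are outer, so they get level $K_j$ from both $B_{j-1}$ and $B_j$. By~\eqref{eq:share}, $\pi$ is well defined.

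We use the terms \emph{flat} and $E_i$ as above. By construction,
\begin{itemize}
\item[(L1)] the faces at $u$ have level $0$ and those at $v$ have level $k$. The levels of adjacent faces, and of the ends of a twist, differ by at most one. Links are flat. In the degenerate case, all faces at $z$ have the same level.
\end{itemize}
The requirement to visit an outer face gives a second property.
\begin{itemize}
\item[(L2)] Let $j<m$, and let $\varphi$ be an inner face at $t_j$ on level $K_{j+1}-1$. Then no dual path which starts at $\varphi$ and strictly descends in level contains an outer face. The same holds for an inner face at $s_m$, $m\ge1$, on level $K_m+1$ and strictly ascending paths.
\end{itemize}
Indeed, let $\gamma$ be the first outer face on such a descending path. A shortest route from a face at $s_j$ to $\gamma$, followed by the path back to $\varphi$, has length $d_j(\varphi)=k_j-1$. This contradicts the definition of $k_j$. The second statement is symmetric.

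Let $\Psi_i$ be the set of link faces on level $i$. Suppose that an inner face $\varphi$ of $B_j$ has a non-flat edge to $\Psi_i$. Then $k_j>0$, so $K_j\neq K_{j+1}$. By \eqref{eq:par} and \eqref{eq:share}, it follows that
\begin{itemize}
\item[(L3)] all edges between $\varphi$ and $\Psi_i$ go to the two faces at a single link, at most one to each.
\end{itemize}
Finally, fix a $u$--$v$ path in $G'$. Call its edges \emph{odd} and all other edges \emph{even}. An edge cut of $G'$ separates $u$ from $v$ if and only if it has an odd number of odd edges.

\subparagraph*{Parity in a drawing.}
Let $D$ be any drawing of $F$. A vertex $w\ne z$ has degree $2$ or $3$ in $G$, so its cyclic order of edges of $G$ in $D$ either agrees with the planar one or is its reverse. Call an edge of $G-z$ \emph{reversing} if the order is reversed at exactly one of its ends.

Let $C\subseteq E(G)$ be an edge set with all degrees even. Colour the regions of the complement of $C$ by $0$ and $1$ so that the colour changes across $C$. Do this both in $D$ and in the planar drawing. The corners at a vertex $w\neq z$ correspond naturally in the two drawings. Let $\lambda_C(w)$ be the sum modulo $2$ of the two colours of a corner at $w$; it does not depend on the corner. If $C$ has no edge at $z$, then $\lambda_C(z)$ is defined in the same way.

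Let $g=ww'$ be an edge with $\lambda_C$ defined at both ends, and let $\crg_D(g,C)$ count its crossings with edges of $C$. Following one side of $g$ in $D$, we get
\begin{equation}\label{eq:lambda}
\lambda_C(w)+\lambda_C(w')\equiv \crg_D(g,C)+[\,g\in C\text{ and $g$ is reversing}\,]\pmod 2 .
\end{equation}

Every crossing in $D$ between two edges of $G$ is a pair of edges of $G^*$, and so it has four sides, each a pair of faces. Let $\varphi\ne\psi$ be faces with $\varphi$ not incident with $z$. Take for $C$ the boundary of $\psi$, and sum~\eqref{eq:lambda} over the boundary of $\varphi$. The left-hand sides cancel, and we obtain:
\begin{itemize}
\item[(P1)] The number of sides between $\varphi$ and $\psi$ has the same parity as the number of reversing edges between them.
\end{itemize}
Let $X$ be the multiset of crossings of $D$ which involve neither $uv$ nor a link. Call the other crossings \emph{spare}. A crossing with a link has zero or two sides between an inner face and $\Psi_i$. So (P1) implies:
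\begin{itemize}
\item[(P2)] For an inner face $\varphi$, the number of sides of crossings of $X$ between $\varphi$ and $\Psi_i$ has the same parity as the number of reversing edges between $\varphi$ and $\Psi_i$.
\end{itemize}

\begin{lemma}\label{lem:lower}
The drawing $D$ has at least $k$ crossings.
\end{lemma}
\begin{proof}
We shall \emph{pay} for some of the indices $1,\dots,k$ by distinct spare crossings. For the set $I$ of the remaining indices, we construct barriers and apply Lemma~\ref{lem:count}.

\medskip
\emph{(1) Critical pieces.}
Assume $m\geq1$. The \emph{gate} of $B_j$ is $t_j$ if $j<m$, and $s_m$ if $j=m$. Call $B_j$ \emph{critical} if there is an inner face $\varphi$ at its gate whose two edges at the gate are both non-flat and reversing. We treat a critical piece with $j<m$; for $j=m$, reverse the order of the levels.

Let $i=K_{j+1}$, so that $\varphi$ has level $i-1$. Take a maximal sequence of faces $\varphi=\varphi_{i-1},\varphi_{i-2},\dots,\varphi_a$ with the following properties. The face $\varphi_b$ has level $b$. For $a<b<i$, an edge between $\varphi_b$ and $\varphi_{b-1}$ is crossed by a link on level $i$; call this crossing $\xi_b$. By (L2), all these faces are inner faces of $B_j$. We say that the indices $a+1,\dots,i$ are \emph{reserved} by $B_j$. Different pieces reserve disjoint sets of indices.

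Choose $\psi\in\Psi_i$ as follows. If $a=i-1$, let $\psi$ be a face at $f_{j+1}$. By (P1) and (L3), the number of sides between $\varphi_a$ and $\psi$ is then odd. If $a<i-1$, let $\psi$ be a face at the link in $\xi_{a+1}$. Then $\varphi_a$ and $\psi$ are not adjacent, so this number is even, and $\xi_{a+1}$ contributes exactly one such side. In both cases, some crossing $\eta$ other than the $\xi_b$ has a side between $\varphi_a$ and $\psi$.
\begin{itemize}
\item Suppose that $\eta$ is spare. Then it is a crossing of a link on level $i$ with an edge at $\varphi_a$. By maximality, this edge is flat or belongs to $E_{a+1}$. The $i-a$ crossings $\xi_{a+1},\dots,\xi_{i-1},\eta$ pay for all the reserved indices.
\item Suppose that $\eta\in X$. There are zero or two reversing edges between $\varphi_a$ and $\Psi_i$. So by (P2), the crossings of $X$ have at least two sides between $\varphi_a$ and $\Psi_i$. We let $\xi_{a+1},\dots,\xi_{i-1}$ pay for $a+2,\dots,i$, and we put $a+1$ into $I$ as a \emph{special} index.
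\end{itemize}
Every spare crossing used here is a crossing of a link with an edge of $G_j$ which is flat or lies in $E_b$ for a reserved $b$.

\medskip
\emph{(2) The other indices.}
Let $i$ be an index which is not reserved. If an edge of $E_i$ is crossed by $uv$ or by a link, one such crossing pays for $i$. These crossings are distinct from each other and from those used in (1). Otherwise we put $i$ into $I$ and construct $R_i$ as follows.

The set $E_i$ is a cut of $G^*$, so it has even degrees in $G$. It has no edge at $u$ or $v$, and in the degenerate case none at $z$. It separates $u$ from $v$ in the planar drawing, but it is not crossed by $uv$ in $D$. Hence $\lambda_{E_i}(u)\ne\lambda_{E_i}(v)$. Let $S_i$ be the set of edges of $G'$ which cross $E_i$ an odd number of times, and let $T_i$ be the set of reversing edges in $E_i$. By~\eqref{eq:lambda}, the symmetric difference $S_i\triangle T_i$ is an edge cut of $G'$ separating $u$ from $v$. It contains no link.

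Suppose that two edges $g,g'\in T_i$ join one inner face $\varphi$ to link faces. By (L3), they form a triangle of $G^*$ with a link $f$, and this triangle is an edge cut of $G$. If the cut does not separate $u$ from $v$, it is a $3$-edge cut of $F$, so it consists of the edges at an end of $f$. This end is the gate of the piece of $\varphi$, because for $j<m$ all faces at $s_j$ have the same level. Then the piece is critical and $i$ is reserved, a contradiction.

So the cut separates $u$ from $v$. Since $f$ is odd, $g$ and $g'$ have the same parity. They also form a cycle in the dual of $G'$. We delete all such pairs from $T_i$. Afterwards $S_i\triangle T_i$ still has even degrees in the dual of $G'$, an odd number of odd edges, and no link.

Consequently, $S_i\triangle T_i$ contains a cycle $R_i$ of the dual of $G'$ with an odd number of odd edges. This cycle is not a loop, since an odd loop would be a link. We find witnesses in $X$ for its edges.
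\begin{itemize}
\item An edge in $S_i$ crosses an edge of $E_i$, and this crossing belongs to $X$.
\item An edge $g\in T_i$ of $R_i$ joins a face $\varphi$ not incident with $z$ to a face $\psi$. By~\eqref{eq:par}, it is the only edge between them. If $\psi$ is not a link face, then (P1) gives a side between $\varphi$ and $\psi$, and its crossing belongs to $X$. If $\psi\in\Psi_b$, then after the deletions above $g$ can only be the sole reversing edge between $\varphi$ and $\Psi_b$. So (P2) gives a side of a crossing of $X$ between $\varphi$ and $\Psi_b$.
\end{itemize}
Different edges receive different sides.

\medskip
\emph{(3) The levelled graph.}
We form $\Gamma$ from $G^*$. Give each face $\varphi$ the new level $|\{i\in I:i\le\pi(\varphi)\}|$. This makes the edges of $E_i$ flat for $i\notin I$, and merely renumbers the sets $E_i$ for $i\in I$. Then identify all outer faces with the same new level. Every $R_i$ from (2) becomes a barrier supplied for the renumbered index $i$.

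For a special index arising in (1), the face $\varphi_a$ and the outer vertex containing $\Psi_i$ are now on consecutive levels. We join them by two new edges, one even and one odd. These form a barrier, which is supplied by the two sides found in (1).

It remains to check (B). A barrier violating it is either a cycle of two non-flat edges between inner faces, or a monotone path of length two between outer vertices. The former is excluded by~\eqref{eq:par} and (L1). If the latter consists of edges of $G$, it is a twist whose ends are two levels apart, contrary to (L1). If it contains a new edge, its middle vertex is $\varphi_a$, and its other edge extends the monotone path $\varphi,\dots,\varphi_a$ to an outer face, contrary to (L2).

Lemma~\ref{lem:count} now gives $|X|\ge|I|$. Together with the $k-|I|$ spare crossings used for payment, $D$ has at least $k$ crossings.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} prove Theorem~\ref{thm:formula}, and the proof of Theorem~\ref{thm:main} is complete.

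\section{Conclusions}

Both thresholds are now exact. For two anchored planar graphs which may share anchors, the anchored crossing number is zero with two anchors and NP-hard with three. For almost planar graphs, the crossing number is polynomial with one vertex of degree greater than $3$ and NP-hard with two. The algorithm also finds an optimal drawing of each reduced instance, obtained from an edge insertion by reflections and by rearranging pieces around~$z$.

Our lower bound uses in an essential way that a vertex of degree $3$ has only two cyclic orders of its edges. Our reduction, on the other hand, needs both $x$ and $y$ to have unbounded degree. Neither argument covers the following intermediate case.

\begin{problem}
Fix $d\ge4$. Can $\crg(G+uv)$ be computed in polynomial time if $G$ is planar and all its vertices but one have degree at most $d$?
\end{problem}

\end{document}
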